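\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1.} }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A stable log canonical threshold test\\[1mm] for arbitrary plurisubharmonic singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We bound the log canonical threshold of a plurisubharmonic function by Lelong numbers of currents of all bidegrees, with no restriction on the singular locus. We describe the extremal functions and prove a stability estimate with optimal exponent. We also show that Rashkovskii's conjecture on extremal functions fails in every codimension less than the dimension.
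\end{abstract}

\section{Introduction and statement of results}

Let $u\not\equiv-\infty$ be a plurisubharmonic (psh) function near $0\in\C^n$, with Lelong number $\nu_u>0$. We are interested in lower bounds for its {\it log canonical threshold}
$$c_u=\sup\{c>0:\ e^{-cu}\in L^2_{loc}(0)\},$$
and in what equality in such a bound says about $u$. The threshold at a point $z$ is denoted by $c_u(z)$. The set
$$A=\{z:\ c_u(z)\le c_u\}$$
is analytic \cite{DK}. We write $\nu(T,z)$ for the Lelong number of a closed positive current $T$ at $z$, and put $\nu(T)=\nu(T,0)$ and $e_j(u)=\nu((dd^cu)^j)$. Here $dd^c\log|z|=\delta_0$ in $\C$.

Skoda's inequality $c_u\ge1/e_1(u)$ \cite{Sk} and the inequality $c_u\ge n\,e_n(u)^{-1/n}$ of \cite{dFEM,D2} have a common refinement, found by Demailly and Pham \cite{DP}. Rashkovskii \cite{R15} carried it over to the class $\E_l$ of functions whose unbounded locus has zero $2(n-l+1)$-dimensional Hausdorff measure ($\E_1$ consists of all psh functions):
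\begin{equation}\label{old}
c_u\ge E_l(u):=\sum_{j=1}^l\frac{e_{j-1}(u)}{e_j(u)}\ge F_l(u):=l\,e_l(u)^{-1/l},\qquad u\in\E_l.
\end{equation}
He proved that $c_u=F_l(u)$ forces $A$ to be a manifold $\{z'=0\}$, $z'=(z_1,\dots,z_l)$, and $u\le e_1(u)\log|z'|+O(1)$. The cases $l=1$ and $l=n$ go back to \cite{GZ} and \cite{R14}.

Recently, Pham \cite[Thm.~C]{Ph} refined the bound $E_n$ by means of masses of real order, for germs with finite (regularized) top mass. He also determined the extremal germs, including those with $c_u=E_n(u)$. Baily \cite{Ba} settled the algebraic equality problem for $E_l$, in terms of valuations with centres of any codimension.

The bounds (\ref{old}) stop at the codimension of the singular locus. If that locus contains a hypersurface, nothing is left but Skoda's inequality. We remove this restriction, both from the bound and from the description of the extremal functions, and we make the description quantitative.

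\medskip

To continue past the codimension, we set a part of the current aside at each step. A {\it chain} for $u$ is a collection of closed positive currents $S_j,T_j$ of bidegree $(j,j)$ near $0$, $1\le j\le n$, such that
\begin{equation}\label{chain}
dd^c(u_jT_{j-1})=S_j+T_j,\qquad T_0=1,\quad T_n=0,
\end{equation}
where $u_j\le u+O(1)$ are psh and $u_jT_{j-1}$ has locally finite mass. We put
$$s_j=\nu(S_j),\qquad m_j=\nu(T_j).$$
Every $u$ has chains. The two main examples have $u_j=u$.

\begin{itemize}
\item The {\it standard chain} of $u\in\E_l$ consists of $T_j=(dd^cu)^j$ for $j<l$ and $S_l=(dd^cu)^l$, the other currents being zero.
\item In the {\it Segre chain}, $T_j$ is the part of $dd^c(uT_{j-1})$ carried by $\{u>-\infty\}$. If $u$ is not integrable against this part, or if $j=n$, we put $T_j=0$ instead; see \cite{AWW} on the integrability. For $u=\log|\cI|$, where $|\cI|$ is the norm of a tuple of generators of an ideal $\cI$, integrability always holds. Then $s_j$ and $m_j$ are the Segre numbers and polar multiplicities of $\cI$ \cite{GG,ASWY}.
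\end{itemize}

For $w\in[0,\infty)^n$ let $|w|=\sum w_j$, $W_j=w_1\cdots w_j$, $W_0=1$, and
$$P_k(w)=\sum_{j\le k}s_jW_j+m_kW_k,\qquad \cW=\{w:\ P_k(w)\ge1,\ 1\le k\le n\}.$$
Our bound is
\begin{equation}\label{B}
B=\min_{w\in\cW}|w|=\min_{0\le t_j\le m_j}\Big(\frac1{s_1+t_1}+\frac{t_1}{s_2+t_2}+\dots+\frac{t_{n-1}}{s_n}\Big),
\end{equation}
with $0/0=0$. A point $w\in\cW$ with $|w|=B$ is called a {\it minimizer}. For the standard chain, $B=E_l(u)$; see Lemma~\ref{num}.

Finally, let $\tilde c_u$ be the infimum of $b_1+\dots+b_n$ over all $b_j>0$ and all holomorphic coordinates $z$ centred at $0$ such that $u\le\max_j b_j^{-1}\log|z_j|+O(1)$. Clearly $c_u\le\tilde c_u$. The difference measures how far the threshold is from being detected by a diagonal majorant.

\begin{theo}\label{main}
For any psh function $u$ as above and any chain for $u$,
\begin{enumerate}
\item[(i)] $c_u\ge B$;
\item[(ii)] $\tilde c_u-c_u\le C_n\sqrt{c_u\,(c_u-B)}$, where $C_n$ depends only on $n$;
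\item[(iii)] if $c_u=B$, then $A$ is a manifold near $0$, and $A=\{z:\ \nu(S_q,z)\ge s_q\}$ for $q=\codim A$. Moreover, there are a minimizer $w=(w_1,\dots,w_q,0,\dots,0)$ with $w_1\ge\dots\ge w_q>0$ and holomorphic coordinates in which $A=\{z_1=\dots=z_q=0\}$ and
\begin{equation}\label{maj}
u\le\max_{j\le q}w_j^{-1}\log|z_j|+O(1).
\end{equation}
Conversely, (\ref{maj}) for a minimizer $w$ implies $c_u=B$.
\end{enumerate}
\end{theo}

For the standard chain, this replaces $F_l$ in Rashkovskii's theorem by the sharper bound $E_l$.

\begin{cor}\label{cor1}
Let $u\in\E_l$. Then $c_u=E_l(u)$ if and only if, in some coordinates,
$$u\le\max_{j\le l}\frac{e_j(u)}{e_{j-1}(u)}\log|z_j|+O(1).$$
In this case $A$ is a manifold of codimension $l$.
\end{cor}

The case $l=n$ of the corollary is contained in \cite{Ph}, and its algebraic counterpart is in \cite{Ba}. For the Segre chain, the bound itself improves.

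\begin{cor}\label{cor2}
Let $u=\log|\cI|$, where the zero set of $\cI$ has codimension $l$. Then Theorem~\ref{main} holds with the Segre numbers $s_j$ and polar multiplicities $m_j$ of $\cI$, and $B>E_l(u)$ whenever $m_l>0$.
\end{cor}

Other chains are useful even for isolated singularities. For $u=\log|z|+\log|(z_1,z_2^3)|$ in $\C^2$ we have $E_2(u)=5/6$, and the bound of \cite[Thm.~C]{Ph} is $7/8$. The choice $u_j=u$, $T_1=dd^c\log|z|$ gives $s_1=m_1=1$, $s_2=2$ and $B=\sqrt2-1/2>7/8$.

Both estimates of Theorem~\ref{main} are sharp in the following sense.

\begin{theo}\label{sharp}
\begin{enumerate}
\item[(i)] Given any numbers $s_j,m_j\ge0$ with $m_n=0$ and $B<\infty$, there is a function $u$ with $c_u=B$ that has a chain with $\nu(S_j)\le s_j$ and $\nu(T_j)\le m_j$.
\item[(ii)] Let $\cI=z_1^{a_1}\cdot(z_1^{a_1},\dots,z_n^{a_n})$ with positive integers $a_{j+1}\ge3a_j$, and $u=\log|\cI|$. Then the Segre chain has all $s_j>0$, and $c_u=B=\sum_j(2a_j)^{-1}$.
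\item[(iii)] For $n\ge4$, the exponent $1/2$ of $c_u-B$ in Theorem~\ref{main}(ii) cannot be increased.
\end{enumerate}
\end{theo}

Thus $B$ is the best bound that holds for all chains and is nonincreasing in their Lelong numbers. We do not claim that it is optimal for every sequence $(s_j,m_j)$ if only Segre chains are allowed.

\medskip

It remains to ask whether the majorant (\ref{maj}) gives the true asymptotics. The {\it greenification} $g_u$ on a bounded neighbourhood $D$ of $0$ is the regularized supremum of the negative psh functions $h$ on $D$ with $h\le u+O(1)$ near $0$. It was conjectured in \cite{R15} that $c_u=F_l(u)$ implies $g_u=e_1(u)\log|z'|+O(1)$ in suitable coordinates. This is true for $l=n$ \cite{R14}. As observed in \cite{R15}, the case $l=1$ would imply the zero mass conjecture, which Li and Xia have now disproved \cite{LX}. Their function decides the other cases as well.

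\begin{theo}\label{conj}
For any $1\le l<n$ there is $u\in\E_l$ with $c_u=F_l(u)$ such that $g_u=e_1(u)\log|z'|+O(1)$ fails for all coordinates and all $D$.
\end{theo}

The main tool for Theorem~\ref{main} is an Izumi type inequality for currents of arbitrary bidegree, Lemma~\ref{izumi}. It is proved by restricting a valuation to a generic flag of subrings. Such restrictions also appear in \cite[\S14]{Ph}, and generic projections were used for related estimates in \cite{dFM}. We use the valuative approach to psh singularities of \cite{BFJ} and measure differential forms as in \cite{Te}. The potential in Lemma~\ref{pot} is a variant of those of Skoda \cite{Sk} and Demailly \cite[III.8]{D1}.

\section{Proofs}

Let $\cO$ be the ring of holomorphic germs at $0$ and $\m$ its maximal ideal. A {\it weight} is a positive multiple of $\log|\fa|$, with $\fa$ an $\m$-primary ideal. For a closed positive current $T$ of bidimension $(d,d)$ and a weight $\psi$, let $\nu(T,\psi)$ be the mass of $T\wedge(dd^c\psi)^d$ at $0$, and put $\nu(T,\fa)=\nu(T,\log|\fa|)$. We freely use the comparison and semicontinuity theorems for these numbers, as well as Siu's theorems \cite[Ch.~III]{D1}. The numbers $\nu(1,\fa)$ and $\nu(dd^c\log|f|,\fa)$ are the Samuel multiplicities of $\fa$ in $\cO$ and in $\cO/(f)$.

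Let $\cJ(\varphi)=\{f\in\cO:\ |f|e^{-\varphi}\in L^2_{loc}(0)\}$. We need four known results.

\begin{enumerate}
\item[(A)] {\it Extension} (Ohsawa--Takegoshi--Manivel, see \cite{D3}). If $\varphi$ is psh and $0\le\theta<1$, each germ in $\cJ(\varphi|_{z_n=0})$ extends to a germ in $\cJ(\varphi+\theta\log|z_n|)$.
\item[(B)] {\it Approximation} \cite[Thm.~4.2]{DK}. The function $u^{(p)}=p^{-1}\log|\cJ(pu)|$, $p>0$, satisfies $u\le u^{(p)}+O(1)$ and $c_{u^{(p)}}(z)^{-1}\ge c_u(z)^{-1}-1/p$ near $0$.
\item[(C)] {\it Valuation ideals} \cite[Thm.~A]{ELS}. For a divisorial valuation $v$ centred at a smooth point, there is $\gamma\ge0$ such that the ideals $\fa_t=\{f:\ v(f)\ge t\}$ satisfy $\fa_{k(t+\gamma)}\subset\fa_t^k$ for all $t>0$ and integers $k\ge1$.
\item[(D)] {\it Strong Artin approximation} \cite{Ar,PP}. For a finite system of polynomial equations over $\cO$ there is $M$ such that each solution modulo $\m^M$ is congruent modulo $\m^2$ to an exact solution in $\cO$.
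\end{enumerate}

\begin{lem}\label{num}
(a) The two minima in (\ref{B}) are equal.

(b) A minimizer $w$ is nonincreasing. If $w_q$ is its last nonzero entry, then $s_q>0$ and $P_n(w)=1$.

(c) For the standard chain, the only minimizer is $w^0$, where $w^0_j=e_{j-1}(u)/e_j(u)$ for $j\le l$ and $w^0_j=0$ for $j>l$.
\end{lem}

\begin{pf}
(a) Given $t$ with a finite sum in (\ref{B}), put $t_0=1$ and $w_j=t_{j-1}/(s_j+t_j)$. Adding the identities $t_{j-1}W_{j-1}=(s_j+t_j)W_j$ shows that $w\in\cW$. Conversely, for $w\in\cW$ let
\begin{equation}\label{rk}
r_k=\max\Big\{0,\ 1-\sum_{j\le k}s_jW_j\Big\}\le m_kW_k,\qquad t_k=r_k/W_k.
\end{equation}
Then $r_{k-1}\le s_kW_k+r_k$, so $t_{k-1}\le(s_k+t_k)w_k$.

(b) Replacing $(w_j,w_{j+1})$ by $(\theta w_j,w_{j+1}/\theta)$ multiplies $W_j$ by $\theta$ and preserves the other products. For $\theta>1$ we stay in $\cW$, whence $w_j\ge w_{j+1}$. Next, $P_k(w)\ge P_n(w)$ for $k\ge q$, and $P_k$ does not involve $w_q$ for $k<q$. If $s_q=0$ or $P_n(w)>1$, we could therefore decrease $w_q$.

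(c) Here $w\in\cW$ means $e_k(u)W_k\ge1$ for $k\le l$. The sequence $w^0$ is nonincreasing by \cite[Lemma~2.1]{DP}, applied on a generic $l$-plane. Hence, with $w^0_{l+1}=0$,
$$\sum_{j\le l}(w_j-w^0_j)\ge\sum_{j\le l}w_j^0\log\frac{w_j}{w_j^0}=\sum_{k\le l}(w^0_k-w^0_{k+1})\log\big(e_k(u)W_k\big)\ge0.$$
The first inequality is strict unless $w_j=w_j^0$ for all $j\le l$.
\end{pf}

\begin{lem}\label{lel}
Let $S$ be a closed positive current of bidegree $(j,j)$, with $d=n-j\ge1$.

(a) If $\psi$ is a weight, $\varphi\le\psi+O(1)$ is psh and $\varphi S$ has locally finite mass, then $\nu(dd^c(\varphi S),\psi)\ge\nu(S,\psi)$.

(b) The pull-back $S'$ of $S$ to $\C^n\times\C_\xi$ satisfies $\nu(S',\fa+(\xi))=\nu(S,\fa)$.

(c) For almost all linear coordinates $x$,
\begin{equation}\label{gen}
\nu\big(S,(x_{j+1},\dots,x_n)+\m^N\big)=\nu(S)\quad\text{for all }N\ge1.
\end{equation}
\end{lem}

\begin{pf}
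(a) The functions $\varphi_K=\max\{\varphi,\psi-K\}$ equal $\psi+O(1)$, so $\nu(dd^c(\varphi_KS),\psi)=\nu(S,\psi)$. Since $\varphi_KS\to\varphi S$, the claim follows from upper semicontinuity.

(b) Apply Fubini's theorem in the formula
$$\nu(S,\fa)=\lim_{r\to0}r^{-2d}\int_{|\fa|<r}S\wedge\big(\tfrac12dd^c|\fa|^2\big)^d,$$
written for $S'$ and $|\fa|^2+|\xi|^2$.

(c) Fix $N$. For a linear form $\ell$ of norm $1$, put $\phi_\ell=\frac12\log(|x|^{2N}+|\ell|^2)$. By (a), the mass of $S\wedge dd^c\phi_{\ell_1}\wedge\dots\wedge dd^c\phi_{\ell_d}$ at $0$ is at least $\nu(S,(\ell_1,\dots,\ell_d)+\m^N)$, which is at least $\nu(S)$. The mean of $\phi_\ell$ over the sphere is $\log|x|+O(1)$. By multilinearity, the mean of that mass over independent $\ell_1,\dots,\ell_d$ is $\nu(S)$. So both inequalities are equalities almost everywhere.
\end{pf}

Coordinates satisfying (\ref{gen}) are called {\it generic for $S$}; for $j=n$ there is no condition. Put $R_j=\C\{x_j,\dots,x_n\}$ and $R_{n+1}=\C$. The projection $x\mapsto x''=(x_j,\dots,x_n)$ need not be proper on the support of $S$. The next lemma provides a substitute for the direct image of $S$.

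\begin{lem}\label{pot}
Let $S$ have bidegree $(j,j)$, $1\le j<n$, and let $x$ be generic for $S$. For every $N$ there is a psh germ $U(x'')$ whose restriction to the $x_j$-axis has Lelong number $\nu(S)$ and such that
$$\nu(S,\fa)\le\nu(dd^cU,\fa\cap R_j)\quad\text{for all proper ideals }\fa\supset\m^N.$$
\end{lem}

\begin{pf}
Let $d=n-j$ and $y\in\C^{d+1}$, and let $\chi(x)\ge0$ be a cut-off function equal to $1$ near $0$. Denote by $\rm pr$ the projection $(x,y)\mapsto y$ and put
$$\beta_\epsilon=\tfrac12\log(\epsilon+|x|^{2N}+|x''-y|^2),\qquad U_\epsilon={\rm pr}_*\big(\chi\,\beta_\epsilon\,(dd^c\beta_\epsilon)^d\wedge S\big).$$
Then
\begin{equation}\label{ddU}
dd^cU_\epsilon={\rm pr}_*\big(\chi\,(dd^c\beta_\epsilon)^{d+1}\wedge S\big)+\eta_\epsilon .
\end{equation}
The first term is positive. All terms of $\eta_\epsilon$ contain derivatives of $\chi$, so $\eta_\epsilon$ converges smoothly as $\epsilon\to0$. Also $U_\epsilon\to U_0$ smoothly on $\{y\ne0\}$. For large $C$, the function $U=U_0+C|y|^2$ is therefore psh on a punctured ball. It extends across $0$, because $d+1\ge2$.

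Let $\Theta$ be a closed positive current of bidimension $(1,1)$ in the variable $y$. We claim that
\begin{equation}\label{curve}
(dd^cU\wedge\Theta)(\{0\})=\nu(S\otimes\Theta,\beta_0).
\end{equation}
Integrate (\ref{ddU}) against $h\Theta$, where $h(y)$ is a cut-off function equal to $1$ near $0$. The left-hand side is $\int U_\epsilon\,dd^ch\wedge\Theta$ and tends to $\int h\,dd^cU_0\wedge\Theta$. The right-hand side converges by monotone continuity of Monge--Amp\`ere products with an isolated pole. Now shrink the support of $h$. Since $\beta_0$ is smooth off the origin and $S\otimes\Theta$ has no mass on $\{y=0\}$, we get (\ref{curve}).

First let $\Theta$ be the current of integration over the $y_j$-axis. Substitute $\xi=x_j-y_j$. By Lemma~\ref{lel}(b) and (\ref{gen}), the right-hand side of (\ref{curve}) equals $\nu(S)$.

Next let $\fc=\fa\cap R_j$ and $\Theta=(dd^c\log|\fc(y)|)^d$. Up to bounded terms, the weight $\alpha=\log|(\fa(x),x''-y)|$ dominates both $\beta_0$ and $\log|\fc(y)|$. Using Lemma~\ref{lel}(a) $d$ times, and then Lemma~\ref{lel}(b) in the variables $x''-y$, we find
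$$\nu(S\otimes\Theta,\beta_0)\ge\nu(S\otimes\Theta,\alpha)\ge\nu(S\otimes1,\alpha)=\nu(S,\fa).$$
Together with (\ref{curve}), this proves the lemma.
\end{pf}

From now on, a {\it valuation} $v$ is a positive multiple of ${\rm ord}_E$, where $E\subset\pi^{-1}(0)$ is a prime divisor on a smooth modification $\pi$ of $(\C^n,0)$. With the same factor, $v(\varphi)$ denotes the generic Lelong number of $\varphi\circ\pi$ along $E$. Likewise, for a meromorphic $k$-form $\omega$, $v(\omega)$ is the order along $E$ of $\pi^*\omega$ as a section of $\Omega^k(\log E)$. Thus
\begin{equation}\label{forms}
v(f\omega)=v(f)+v(\omega),\qquad v(df)\ge v(f),\qquad v(\omega\wedge\omega')\ge v(\omega)+v(\omega').
\end{equation}
Monomial valuations with positive rational weights, in coordinates $y$ at a point over $0$, are of this kind. For them $v(\sum a_I\,dy_I/y_I)=\min v(a_I)$.

Let $\kappa_j(v)$ be the minimum of $v$ on germs of holomorphic $(n-j+1)$-forms, so that $\kappa_{n+1}=0$, and put
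$$w_j(v)=\kappa_j(v)-\kappa_{j+1}(v).$$
The number $\kappa(v):=\kappa_1(v)=|w(v)|$ is the log discrepancy of $v$. If $v$ is monomial in coordinates at $0$, with nonincreasing weights, then $w(v)$ is the vector of these weights. A change of variables gives the usual estimate
\begin{equation}\label{int}
v(f)\ge v(\varphi)-\kappa(v),\qquad f\in\cJ(\varphi).
\end{equation}

Linear coordinates are {\it generic for $v$} if $v(dx_j\wedge\dots\wedge dx_n)=\kappa_j$ for all $j$. Almost all are, because the constant forms with $v>\kappa_j$ constitute a proper linear subspace.

In such coordinates, $v|_{R_j}$ is divisorial by Abhyankar's inequality, and its log discrepancy is at most $\kappa_j$. Indeed, take rational local coordinates $y_i$ at a general point of a divisor $\{y_1=0\}$ defining $v|_{R_j}$, and write $dx_j\wedge\dots\wedge dx_n=h\bigwedge dy_i/y_i$. The log discrepancy is $v(h)$, and $v(h)\le\kappa_j$ by (\ref{forms}). Hence (\ref{int}) holds in $R_j$ with $\kappa_j$ in place of $\kappa$.

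Put $\fa_t=\{f\in\cO:\ v(f)\ge t\}$ and
$$V_j=\liminf_{t\to\infty}\frac{(n-j+1)!}{t^{n-j+1}}\dim R_j/(\fa_t\cap R_j).$$
These numbers are finite, and $V_{n+1}=1$.

\begin{lem}\label{vol}
Let $x$ be generic for $v$, and $w=w(v)$.

(a) $v(\partial f/\partial x_j)\ge v(f)-w_j$ for $f\in R_j$. In particular, $w_j\ge v(x_j)>0$.

(b) $V_{j+1}\le w_jV_j$. In particular, $V_1>0$.

(c) For $d=n-j\ge1$ there is $\gamma$ such that, for all $t>0$ and all nonzero $f\in R_j\cap\m$, the multiplicity $\mu$ of $\fa_t\cap R_j$ in $R_j/(f)$ is at most $(t+\gamma)^dV_j\,v(f)$.
\end{lem}

\begin{pf}
(a) Apply (\ref{forms}) to $df\wedge dx_{j+1}\wedge\dots\wedge dx_n=(\partial f/\partial x_j)\,dx_j\wedge\dots\wedge dx_n$.

(b) By (a), if $\sum_{i\le k}h_ix_j^i\in\fa_t$ with $h_i\in R_{j+1}$, then $h_k\in\fa_{t-kw_j}$. Letting each $h_i$ range over a linear complement of $\fa_{t-iw_j}\cap R_{j+1}$, we get
$$\dim R_j/(\fa_t\cap R_j)\ge\sum_{i\ge0}\dim R_{j+1}/(\fa_{t-iw_j}\cap R_{j+1}).$$
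Now let $t\to\infty$.

(c) Write $\fc_t=\fa_t\cap R_j$ and take $\gamma$ from (C) for $v|_{R_j}$. As $\sigma\to\infty$,
$$\dim R_j/((f)+\fc_\sigma)\ge\dim R_j/\big((f)+\fc_t^{\lfloor\sigma/(t+\gamma)\rfloor}\big)=\frac{(\mu+o(1))\,\sigma^d}{d!\,(t+\gamma)^d}.$$
Since $(\fc_\sigma:f)=\fc_{\sigma-v(f)}$, we have $\dim R_j/\fc_\sigma=\sum_{i\ge0}\dim R_j/((f)+\fc_{\sigma-iv(f)})$. Summation gives $V_j\ge\mu/((t+\gamma)^dv(f))$.
\end{pf}

For a closed positive current $S$ of bidegree $(j,j)$, define its multiplicity along $v$ by
$$\lambda_v(S)=\limsup_{t\to\infty}\frac{\nu(S,\fa_t)}{t^{n-j}\,V_1}.$$
It is finite, as $\fa_t\supset\m^{\lceil t/v(\m)\rceil}$.

\begin{lem}\label{izumi}
If $S$ has bidegree $(j,j)$, $1\le j\le n$, then
\begin{equation}\label{iz1}
\lambda_v(S)\le w_1(v)\cdots w_j(v)\,\nu(S).
\end{equation}
More precisely, let $x$ be generic for $S$ and for a finite set $\cV$ of valuations, and let $\epsilon>0$. Then there is $f\in R_j$, equal to $x_j^k$ on the $x_j$-axis for some $k\ge1$, such that
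\begin{equation}\label{iz2}
\lambda_v(S)\le w_1(v)\cdots w_{j-1}(v)\,\frac{v(f)}k\,\nu(S)+\epsilon\quad\text{for all }v\in\cV.
\end{equation}
\end{lem}

\begin{pf}
For such $f$, the germ $\partial^kf/\partial x_j^k$ is a unit, so $v(f)/k\le w_j(v)$ by Lemma~\ref{vol}(a). Thus (\ref{iz2}) implies (\ref{iz1}). By Lemma~\ref{vol}(b), it suffices to prove (\ref{iz2}) with $V_j/V_1$ in place of $w_1\cdots w_{j-1}$. For $j=n$ take $f=x_n$ and note that $V_n=1/v(x_n)$.

Let $d=n-j\ge1$. For each $v\in\cV$ fix $t$ such that
$$\lambda_v(S)\le\frac{\nu(S,\fa_t)}{(t+\gamma)^dV_1}+\frac\epsilon2 .$$
Choose $N$ such that all these ideals $\fa_t$ contain $\m^N$, and take $U$ from Lemma~\ref{pot}. For $p>0$ put $k=\lfloor p\nu(S)\rfloor+1$. By (A), $x_j^k$ extends from the axis to a germ $f\in\cJ(pU)\subset R_j$, which does not depend on $v$.

Fix $v\in\cV$ and put $\fc=\fa_t\cap R_j$. Take a log resolution of $\fc$ which is an isomorphism off $0$, with exceptional divisors $E_i$. The pull-back of $dd^c\log|\fc|$ is the sum of a divisor and a smooth form $\omega\ge0$. Consequently, for $\varphi=U$ and $\varphi=\log|f|$,
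$$\nu(dd^c\varphi,\fc)=\sum_i{\rm ord}_{E_i}(\varphi)\int_{E_i}\omega^d .$$
Apply (\ref{int}) to each $E_i$. With Lemmas~\ref{pot} and \ref{vol}(c) this gives
$$\nu(S,\fa_t)\le\frac1p\,\nu(dd^c\log|f|,\fc)+O(1/p)\le(t+\gamma)^dV_j\,\frac kp\cdot\frac{v(f)}k+O(1/p).$$
Since $k/p\to\nu(S)$ and $v(f)/k$ is bounded, any large $p$ will do.
\end{pf}

We now fix $u$ and a chain for it.

\begin{lem}\label{feas}
If $v(u)\ge1$, then
\begin{equation}\label{sum}
\sum_{j\le k}\lambda_v(S_j)+\lambda_v(T_k)\ge1,\qquad 1\le k\le n.
\end{equation}
In particular, $w(v)\in\cW$.
\end{lem}

\begin{pf}
Let $\psi_t=t^{-1}\log|\fa_t|$ and $p=t+\kappa(v)$. By (\ref{int}), $\cJ(pu)\subset\fa_t$, so (B) gives $u_j\le(t/p)\psi_t+O(1)$. By (\ref{chain}) and Lemma~\ref{lel}(a),
$$\nu(S_j,\psi_t)+\nu(T_j,\psi_t)\ge(t/p)\,\nu(T_{j-1},\psi_t).$$
Hence $\lambda_v(S_j)+\lambda_v(T_j)\ge\lambda_v(T_{j-1})$. The inclusions $\fa_t^k\subset\fa_{kt}$ show that the multiplicity of $\fa_t$ is at least $t^nV_1$, so $\lambda_v(T_0)\ge1$. This proves (\ref{sum}), and (\ref{iz1}) gives the last assertion.
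\end{pf}

\begin{lem}\label{seq}
Let $q=\codim_0A$. There are valuations $v_i$ with $v_i(u)=1$, $\kappa(v_i)\to c_u$ and $\kappa_{q+1}(v_i)\to0$.
\end{lem}

\begin{pf}
By (\ref{int}), always $\kappa(v)\ge c_uv(u)$. Let $\pi$ be a log resolution of $\cJ(pu)$, with $p>c_u$. The number $c_{u^{(p)}}(z)^{-1}$ is the maximum of
$${\rm ord}_E(u^{(p)})/(1+{\rm ord}_E\,{\rm Jac}\,\pi)$$
over the divisors $E$ of the resolution with $z\in\pi(E)$. By (B), the germ $A$ is covered by the images of the finitely many $E$ for which this ratio is at least $c_u^{-1}-1/p$. So one of them has $0\in\pi(E)$ and $\dim\pi(E)\ge n-q$.

At a point of $E\cap\pi^{-1}(0)$, take coordinates $y$ with $E=\{y_1=0\}$. Let $v$ be the monomial valuation with weights $(1,\eta,\dots,\eta)$, where $\eta>0$ is rational. Then $v(u)\ge{\rm ord}_E(u^{(p)})$, and $\kappa(v)\to1+{\rm ord}_E\,{\rm Jac}\,\pi$ as $\eta\to0$. Some constant $(n-q)$-form has nonzero pull-back to $E$, so $\kappa_{q+1}(v)=O(\eta)$. It remains to normalize $v$ and let $p\to\infty$, with $\eta=\eta(p)$ small enough.
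\end{pf}

The next lemma says that valuations which nearly attain the bound are nearly monomial. The limit on the number of coordinate systems will be needed in the case of equality.

\begin{lem}\label{coord}
Let $\delta>0$ and $\rho=\sqrt{\delta(B+\delta)}$. Let $\cV$ be a finite set of valuations with $v(u)\ge1$ and $\kappa(v)\le B+\delta$. There is a family of at most $K_n=(2n+1)^n$ coordinate systems at $0$ such that each $v\in\cV$ satisfies, in one of them,
\begin{equation}\label{co1}
v(z_i)\ge w_i(v)-C\rho,\qquad1\le i\le n,
\end{equation}
where $C=C(n)$. In these coordinates, each monomial $z^\alpha$ occurring in a germ $f$ satisfies
\begin{equation}\label{co2}
v(f)\le\langle w(v),\alpha\rangle+nC\rho\,|\alpha|.
\end{equation}
\end{lem}

\begin{pf}
Choose linear coordinates $x$ all of whose permutations are generic for $\cV$ and for the chain. Let $i\le j$ and $S\in\{S_j,T_j\}$ with $\nu(S)>0$. Apply Lemma~\ref{izumi} with $x_i$ and $x_j$ interchanged and $\epsilon$ small. We get $f\in\C\{x_i,x_{j+1},\dots,x_n\}\subset R_i$, equal to $x_i^k$ on the $x_i$-axis, with
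\begin{equation}\label{cand}
\frac{v(f)}k\ge\frac{\lambda_v(S)}{w_1(v)\cdots w_{j-1}(v)\,\nu(S)}-\rho,\qquad v\in\cV.
\end{equation}
Call these germs, together with $x_i$, the {\it candidates} for $i$. There are at most $2n+1$ of them.

Fix $v\in\cV$ and put $w=w(v)$, $w_{n+1}=0$. We claim that for each $i$ some candidate satisfies
\begin{equation}\label{good}
v(f)/k\ge w_i-2n\rho.
\end{equation}
If $w_j-w_{j+1}\le2\rho$ for all $j\ge i$, then $w_i\le2n\rho$ and $x_i$ will do. Otherwise, let $j\ge i$ be the first index with $w_j-w_{j+1}>2\rho$, and put $\tau=w_j-\rho$.

Suppose that $\lambda_v(S)\le W_{j-1}\tau\,\nu(S)$ for both $S=S_j$ and $S=T_j$. Let $w'$ be obtained from $w$ by replacing $(w_j,w_{j+1})$ with $(\tau,w_jw_{j+1}/\tau)$. This changes $W_j$ to $W_{j-1}\tau$ and preserves the other products. So $w'\in\cW$ by (\ref{sum}) and (\ref{iz1}). But
$$|w|-|w'|=\frac{(w_j-\tau)(\tau-w_{j+1})}\tau>\frac{\rho^2}{B+\delta}=\delta,$$
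so $|w'|<B$, a contradiction. Thus one of the two currents has $\lambda_v(S)>W_{j-1}\tau\,\nu(S)$, and $\nu(S)>0$ by (\ref{iz1}). By (\ref{cand}), its candidate has $v(f)/k\ge w_j-2\rho\ge w_i-2n\rho$. This proves the claim.

To each selection $(f_1,\dots,f_n)$ of candidates, with exponents $k_i$, we attach one coordinate system. Fix $\theta\in(0,1)$ with $2(1-\theta)(B+\delta)\le\rho$. Suppose that coordinates $z_{i+1},\dots,z_n$ of $R_{i+1}$ have been chosen. On the $x_i$-axis, $|x_i|\,|f_i|^{-2\theta/k_i}=|x_i|^{1-2\theta}$ is square integrable. Repeated use of (A) extends $x_i$ from this axis to
$$z_i\in\cJ\Big(\frac{2\theta}{k_i}\log|f_i|+\theta\sum_{h>i}\log|z_h|\Big)\subset R_i .$$
Then $z_i,\dots,z_n$ are coordinates of $R_i$.

Given $v$, select the candidates satisfying (\ref{good}). Assume inductively that $v(z_h)\ge w_h-C_h\rho$ for $h>i$. By (\ref{int}) in $R_i$,
\begin{align*}
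v(z_i)&\ge2\theta(w_i-2n\rho)+\theta\sum_{h>i}(w_h-C_h\rho)-\sum_{h\ge i}w_h\\
&\ge w_i-\Big(4n+1+\sum_{h>i}C_h\Big)\rho.
\end{align*}
This proves (\ref{co1}).

Finally, apply (\ref{forms}) to $df\wedge\bigwedge_{h\ne i}dz_h$. We get
$$v(\partial f/\partial z_i)\ge v(f)+\sum_{h\ne i}v(z_h)-\kappa(v)\ge v(f)-w_i-nC\rho.$$
If $z^\alpha$ occurs in $f$, then $\partial^\alpha f$ is a unit, and (\ref{co2}) follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Write $c=c_u$. By Lemmas~\ref{feas} and \ref{seq}, $B\le\kappa(v_i)\to c$. This is (i).

For (ii), take any $\delta>c-B$ and a valuation $v$ with $v(u)=1$ and $\kappa(v)\le B+\delta$. Take the coordinates of Lemma~\ref{coord} for $v$ and put $b_j=w_j(v)+nC\rho$. By (\ref{int}) and (\ref{co2}), all monomials occurring in elements of $\cJ(pu)$ have $\langle b,\alpha\rangle\ge p-\kappa(v)$. By (B),
$$u\le(1-\kappa(v)/p)\max_jb_j^{-1}\log|z_j|+O(1).$$
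Letting $p\to\infty$, we get $\tilde c_u\le B+\delta+n^2C\rho$. Now let $\delta$ decrease to $c-B$.

We turn to (iii). The right-hand side of (\ref{maj}) has threshold $|w|$, so the converse assertion follows from (i). Assume that $c=B$, and let $q=\codim_0A$. Take $v_i$ from Lemma~\ref{seq}. Along a subsequence, $w(v_i)$ converges to a minimizer $w$ with $q'\le q$ nonzero entries. For coordinates $z$, let $\ff_t(z)$ be the ideal generated by the monomials $z^\alpha$ with $\langle w,\alpha\rangle\ge t$, and put $\phi_z=\max_{j\le q'}w_j^{-1}\log|z_j|$.

\smallskip
{\it Step 1: for each integer $p>c+1$ there are coordinates $\zeta^p$ with}
\begin{equation}\label{incl}
\cJ(pu)\subset\ff_{p-c-1}(\zeta^p).
\end{equation}
Let $z^i$ be the coordinates given by Lemma~\ref{coord} for $v_i$, with $\delta=\delta_i\to0$. For any $M$, (\ref{int}) and (\ref{co2}) show that $\cJ(pu)\subset\ff_{p-c-1}(z^i)+\m^M$ when $i$ is large. Let $g_k$ generate $\cJ(pu)$, and consider the equations
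$$g_k=\sum_\alpha h_{k\alpha}z^\alpha$$
in the unknowns $h_{k\alpha},z_1,\dots,z_n$. Here $\alpha$ runs over the finitely many minimal exponents with $\langle w,\alpha\rangle\ge p-c-1$. Modulo any power of $\m$, these equations have a solution in which $z$ is a coordinate system. By (D) they have an exact solution with the same property. This gives (\ref{incl}). By (B), it follows that
\begin{equation}\label{almost}
u\le\Big(1-\frac{c+1}p\Big)\phi_{\zeta^p}+O(1).
\end{equation}

{\it Step 2: if $p_0$ is large, there are at most $K_n$ different filtrations $\ff_\bullet(\zeta^p)$ with $p\ge p_0$.}
Suppose there are $K_n+1$ of them. By Krull's theorem they remain pairwise different modulo some $\m^M$. Choose a nonincreasing rational vector $b$ with $w_j<b_j<w_j+1/(p_0M)$, and put $\sigma=(1-(c+1)/p_0)^{-1}$. In each of the $K_n+1$ coordinate systems take the monomial valuation $v$ with weights $\sigma b$. Then $v(u)\ge1$ by (\ref{almost}), $w(v)=\sigma b$, and $\kappa(v)\le B+\delta$ with $\delta=O(1/p_0)$ independent of $M$.

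By Lemma~\ref{coord}, two of these valuations satisfy (\ref{co1}) with the same coordinates $z$. Let $\zeta$ be either of the two corresponding systems. Each monomial $\zeta^\alpha$ with $|\alpha|<M$ occurring in $z_j$ has
$$\langle w,\alpha\rangle\ge\langle b,\alpha\rangle-1/p_0\ge w_j-C\rho-1/p_0 .$$
The function $\alpha\mapsto\langle w,\alpha\rangle$ takes only finitely many values below $w_j$. So $\langle w,\alpha\rangle\ge w_j$, once $p_0$ is large in terms of $w$ alone. Therefore $\ff_t(z)+\m^M\subset\ff_t(\zeta)+\m^M$ for all $t$. These ideals have the same colength, so they coincide. The two filtrations thus agree modulo $\m^M$, a contradiction.

\smallskip
{\it Step 3: the majorant.} By Step 2, a single system $\zeta$ satisfies (\ref{incl}), and hence (\ref{almost}), for infinitely many $p$. After rescaling $\zeta$, assume that $u$ is psh and negative near $\overline\D^n$. The function $\hat u(t)=\max\{u:\ |\zeta_j|\le e^{t_j}\}$ is convex for $t\le0$, so $\hat u(t)\le\hat u(Rt)/R$ for $R\ge1$. If all $t_j<0$, we let $R\to\infty$ and then $p\to\infty$ to obtain $\hat u(t)\le\max_{j\le q'}t_j/w_j$. Hence $u\le\phi_\zeta$.

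In particular, $Z=\{\zeta_1=\dots=\zeta_{q'}=0\}$ lies in $A$. So $q'=q$, and (\ref{maj}) holds.

\smallskip
{\it Step 4: $A=Z$.} Let $y$ be a very general point, close to $0$, of an irreducible component of the germ $A$. By Siu's theorem, $\nu(S_j,y)\le s_j$ and $\nu(T_j,y)\le m_j$. So the set $\cW_y$ defined by the chain at $y$ lies in $\cW$, and the corresponding bound $B_y$ satisfies
$$c\ge c_u(y)\ge B_y\ge B=c.$$
Steps 1--3 therefore apply at $y$. They give a minimizer $w'\in\cW_y$ with $\codim_yA\ge q$ nonzero entries. It is a minimizer in $\cW$ as well. By Lemma~\ref{num}(b),
$$\sum s_jW_j'=1\le\sum\nu(S_j,y)W_j'.$$
Since $W'_q>0$, we get $\nu(S_q,y)=s_q$. By semicontinuity, $\nu(S_q,\cdot)\ge s_q$ on $A$. Also $s_q>0$, by Lemma~\ref{num}(b) for $w$.

The current $S_q-s_q[Z]$ is thus positive and has zero Lelong number at $0$. Hence $\nu(S_q,\cdot)<s_q$ off $Z$ near $0$, and
$Z\subset A\subset\{z:\ \nu(S_q,z)\ge s_q\}\subset Z$.
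\end{pf}

\begin{pf}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
The first is Theorem~\ref{main}(iii) combined with Lemma~\ref{num}(c). In the second, $s_j=0$ and $m_j=e_j(u)$ for $j<l$, while $s_l+m_l=e_l(u)$. So $\cW$ is contained in the corresponding set for the standard chain. If $m_l>0$, then $P_n(w^0)=s_l/e_l(u)<1$. Thus $w^0\notin\cW$, and $B>E_l(u)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp}]
(i) Let $w$ be a minimizer with $q$ nonzero entries, and put $u=\max_{j\le q}w_j^{-1}\log|z_j|$. Then $c_u=B$. Since $w$ is nonincreasing, $e_j(u)=1/W_j$ for $j\le q$. With $r_j$ from (\ref{rk}) we have $r_0=1$ and $r_q=0$. The required chain is $T_j=r_j(dd^cu)^j$, $S_j=(r_{j-1}-r_j)(dd^cu)^j$ for $j\le q$, the other currents being zero.

(ii) Here $u=a_1\log|z_1|+\phi$ with $\phi=\log|(z_1^{a_1},\dots,z_n^{a_n})|$. For $j<n$ we have $T_j=(dd^c\phi)^j$ and $S_j=a_1[z_1=0]\wedge T_{j-1}$, so $s_j=m_j=a_1\cdots a_j$. Also $s_n=2a_1\cdots a_n$. In (\ref{B}) write $t_j=(1-\delta_j)m_j$ with $0\le\delta_j\le1$, and put $\delta_0=\delta_n=0$. The $j$-th term is
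$$\frac{1-\delta_{j-1}}{a_j(2-\delta_j)}\ge\frac1{2a_j}\Big(1+\frac{\delta_j}2-\frac{3\delta_{j-1}}2\Big).$$
Since $a_{j+1}\ge3a_j$, summation gives $B\ge\sum(2a_j)^{-1}$. On the other hand, $u\le2\phi$ gives $c_u\le\sum(2a_j)^{-1}$.

(iii) Let $0<\eta<1$, $\theta=1/(1+\eta)$, $G=z_1z_3+z_2z_4$, and
$$u=\max\{\theta\log|G|,\ \log|z_1|,\ \log|z_2|\}.$$
Take the three functions in braces, in this order, as $u_1,u_2,u_3$. We get a chain whose nonzero currents are
\begin{gather*}
T_1=\theta[G=0],\qquad S_2=\theta[z_1=z_2=0],\\
T_2=\theta[z_1=z_4=0],\qquad S_3=\theta[z_1=z_2=z_4=0].
\end{gather*}
The condition $P_n(w)\ge1$ reads $w_1w_2(1+w_3)\ge1+\eta$. By the inequality of means,
$$B\ge3(1+\eta)^{1/3}-1\ge2+\eta-\eta^2/3.$$
At points with $z_1=z_2=0\ne z_3$, the functions $G,z_2$ are part of a coordinate system, and the threshold is $2+\eta$. So $c_u\le2+\eta$.

Suppose that $u\le\max b_j^{-1}\log|\zeta_j|+O(1)$ in some coordinates. Then every monomial $\zeta^\alpha$ of $G$ has $\langle b,\alpha\rangle\ge1+\eta$. The Hessian of $G$ at $0$ is symmetric of rank $4$, so it has a nonzero principal minor of order $4$. Hence there is a permutation $\sigma$ of four indices with $b_i+b_{\sigma(i)}\ge1+\eta$ for each of them. It follows that $\tilde c_u\ge2+2\eta$. Thus $\tilde c_u-c_u\ge\eta$, while $c_u-B\le\eta^2/3$ and $2\le c_u\le3$. Let $\eta\to0$.
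\end{pf}

\begin{pf}[Proof of Theorem \ref{conj}]
Put $y=(z_l,\dots,z_n)$. By \cite{LX} there is a negative psh function $\phi(y)$ on $\D^{n-l+1}$ with $e^\phi$ continuous, $\phi^{-1}(-\infty)=\{0\}$, $\nu_\phi=0$ and $(dd^c\phi)^{n-l+1}=\delta_0$. Let
$$\psi=\log|z_l|+\phi,\qquad u=\max\{\log|z_1|,\dots,\log|z_{l-1}|,\psi\}.$$
The unbounded locus of $u$ is $\{z'=0\}$, so $u\in\E_l$. From $\psi\le u\le\log|z'|$ we get $e_1(u)=1$ and $c_u\le l$. By the comparison theorem,
$$e_l(u)\le\nu([z_1=\dots=z_{l-1}=0]\wedge dd^c\psi)=1.$$
So (\ref{old}) gives $c_u=F_l(u)=l$.

Shrinking $D$ increases $g_u$. After a dilation, which preserves the properties of $\phi$, it therefore suffices to bound $g_u$ from above for $D=\D^n$. We claim that
\begin{equation}\label{green}
g_u\le\max\{\log|z_1|,\dots,\log|z_{l-1}|,\ \log|z_l|+g_\phi\}.
\end{equation}

Note first that a psh function $h(y)\le0$ with $h\le\psi+O(1)$ near $0$ satisfies $h\le\log|z_l|+g_\phi$. Indeed, $h-\log|z_l|$ extends to a psh function by Siu's theorem. It is nonpositive by the maximum principle, and it is at most $\phi+O(1)$ near $0$. This proves (\ref{green}) for $l=1$.

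For $l>1$, let $h\le0$ be psh on $\D^n$ with $h\le u+O(1)$ near $0$. For $s<0$ and $\tau\ge0$ put
$$H(s,y)=\sup\{h:\ |z_i|\le e^s,\ i<l\},\qquad h_\tau(y)=\inf_{s<0}\,(H(s,y)-\tau s)\le0.$$
By Kiselman's minimum principle \cite{Ki}, $h_\tau$ is psh or identically $-\infty$. The choice $s=\psi(y)$ shows that $h_\tau\le(1-\tau)\psi+O(1)$ near $0$. Hence $h_\tau\le(1-\tau)(\log|z_l|+g_\phi)$ for $\tau<1$. Since $H$ is convex and nondecreasing in $s$,
$$H(s,y)=\sup_{\tau\ge0}\,(\tau s+h_\tau(y))\le\max\{s,\ \log|z_l|+g_\phi(y)\},$$
and (\ref{green}) follows.

Suppose that $g_u=\log|\zeta'|+O(1)$ in some coordinates $\zeta$. By (\ref{green}), $\{z'=0\}\subset\{\zeta'=0\}$. These manifolds then coincide, so $g_u=\log|z'|+O(1)$. Restricting (\ref{green}) to $z_1=\dots=z_{l-1}=0$, we find that $g_\phi$ is bounded near $0$. This is impossible, because greenification preserves the residual Monge--Amp\`ere mass of an isolated singularity \cite{R06}.
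\end{pf}

\end{document}
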